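\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\title{Lepton Mixing and Large $CP$ Violation from\\ Two Misaligned Flavor Democracies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I propose a seesaw model whose charged-lepton and Dirac neutrino mass matrices are both democratic up to diagonal terms, the two democracies differing by a factor $i$ in one family. Its five real parameters are fixed by the charged-lepton masses and the two neutrino mass-squared differences, so that no continuous freedom is left in the mixing matrix. Exact diagonalization gives $\sin^2\theta_{12}=0.3043$, $\sin^2\theta_{13}=0.0227$ and $\sin^2\theta_{23}=0.484$, each within $0.6\sigma$ of NuFIT~7.0. The model predicts $\delta=255^\circ$, a Jarlskog invariant of $-3.3\%$, and a normal spectrum with $m_1=0.44$~meV. I also show that the original democratic scheme, with a diagonal neutrino mass matrix, cannot be rescued by any diagonal perturbation.
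\end{abstract}

\noindent{\Large\bf 1}\quad
Lepton flavor mixing has become a precision subject. After the second data release of JUNO \cite{JUNO}, two of the three mixing angles are known at the percent level, and global analyses favor the normal mass ordering \cite{NuFIT,Bari}. For this ordering NuFIT~7.0, in its variant ``with ATM-IC23'', finds
\begin{equation}
\Delta m^2_{21}=7.451^{+0.071}_{-0.069}\times10^{-5}~{\rm eV}^2,\qquad
\Delta m^2_{31}=(2.514\pm0.015)\times10^{-3}~{\rm eV}^2 ,
\label{dm}
\end{equation}
together with the mixing parameters listed in Table~\ref{tab}. A texture without adjustable mixing parameters therefore faces a severe test.

The Dirac phase $\delta$ is still poorly known. For the mixing matrix $V$ in the standard parametrization, with $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, it can be read from
\begin{equation}
Q\equiv V_{e2}V_{\mu3}V^*_{e3}V^*_{\mu2}
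=s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\,e^{i\delta}-s_{12}^2s_{23}^2s_{13}^2c_{13}^2 .
\label{Q}
\end{equation}
The Jarlskog invariant \cite{Jarlskog} is ${\cal J}={\rm Im}\,Q$. With $F_{ij}=\Delta m^2_{ij}L/(4E)$, the appearance probability in vacuum is
\begin{align}
P(\nu_\mu\to\nu_e)={}&4|V_{\mu3}V_{e3}|^2\sin^2F_{31}+4|V_{\mu2}V_{e2}|^2\sin^2F_{21}\nonumber\\
&+8\sin F_{31}\sin F_{21}\left({\rm Re}\,Q\,\cos F_{32}-{\cal J}\sin F_{32}\right),
\label{prob}
\end{align}
and $\cal J$ changes sign for antineutrinos.

Fritzsch and Xing obtained large lepton mixing by combining a democratic charged-lepton mass matrix with nearly degenerate neutrinos \cite{FX96}. In the $CP$-violating version of their model \cite{Xing99,FX99}, $V$ depends only on charged-lepton mass ratios, and $|{\cal J}|\approx0.014$. Its predictions $\sin^2\theta_{12}\approx1/2$ and $\sin^2\theta_{13}\approx0.003$ are now excluded.

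Later democratic models have more freedom; see, e.g., Refs.~\cite{ABJS,XYZ}. The most predictive realistic one known to me is that of Si, Yang and Zhou \cite{SYZ}. It keeps the charged-lepton matrix of Ref.~\cite{Xing99} and adds a democratic seesaw. It has six low-energy parameters, uses the unknown ratio $m_1/m_2$ to fit $\theta_{12}$, and gives $\delta\approx338^\circ$, outside the $2\sigma$ range of Ref.~\cite{Bari}. A recent adaptation of democratic mixing to JUNO uses three free mixing parameters \cite{DNP}. Outside the democratic framework, the Littlest Seesaw with a fixed phase \cite{King} needs only five parameters. However, it implies $c_{12}^2c_{13}^2=2/3$, or $\sin^2\theta_{12}=0.318$, which is $2.6\sigma$ above the NuFIT~7.0 value.

Below I construct a democratic model with five parameters which reproduces all three angles. The charged-lepton matrix is again that of Ref.~\cite{Xing99}, and the seesaw setting follows Refs.~\cite{ABJS,SYZ}. Relative diagonal phases between democratic structures have been used for quarks by Koide and Fusaoka \cite{KF} and for neutrinos by Fukuura {\it et al.} \cite{FMTY}. What is new here, to my knowledge, is the neutrino texture and the exact solution that follows from it.

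\vspace{0.5cm}
\noindent{\Large\bf 2}\quad
I write the mass terms as
$\overline{l_{\rm L}}M_l\,l_{\rm R}+\overline{\nu_{\rm L}}M_{\rm D}N_{\rm R}+\frac12\overline{N^c_{\rm R}}M_{\rm R}N_{\rm R}+{\rm h.c.}$,
so that $M_\nu=-M_{\rm D}M_{\rm R}^{-1}M_{\rm D}^{\rm T}$. If $U_l^\dagger M_lU_l^*$ and $U_\nu^\dagger M_\nu U_\nu^*$ are diagonal, then $V=U_l^\dagger U_\nu$. The symbol $D$ denotes the $3\times3$ matrix whose entries all equal 1.

It is useful to see first that the original scheme must be changed. Suppose that $M_\nu$ is diagonal and that $M_l$ is a multiple of $D$ plus an arbitrary complex diagonal matrix. Since $M_l$ is symmetric, its entries obey, after the families are ordered by neutrino mass,
\[
|(M_l)_{ij}|=\Big|\sum_\alpha \eta_\alpha m_\alpha V_{\alpha i}V_{\alpha j}\Big|,\qquad|\eta_\alpha|=1 .
\]
The entries $(1,2)$ and $(2,3)$ have equal moduli, so the triangle inequality gives
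\begin{equation}
|V_{\tau2}|\big(|V_{\tau3}|-|V_{\tau1}|\big)
\le\sum_{\alpha=e,\mu}\frac{m_\alpha}{m_\tau}|V_{\alpha2}|\big(|V_{\alpha1}|+|V_{\alpha3}|\big)
\le\frac{m_e+m_\mu}{\sqrt2\,m_\tau}<0.043 .
\label{nogo}
\end{equation}
The second step uses $|V_{\alpha1}|+|V_{\alpha3}|\le\sqrt{2(1-|V_{\alpha2}|^2)}$. At $3\sigma$ the data require $|V_{\tau1}|\le0.506$, $|V_{\tau2}|\ge0.495$ and $|V_{\tau3}|\ge0.640$ \cite{NuFIT}. The left-hand side of Eq.~(\ref{nogo}) then exceeds $0.066$. Hence no diagonal perturbation, of any size or phase, makes that scheme viable.

I therefore assign the mass degeneracy to the heavy neutrinos and give the Dirac neutrinos a democracy of their own. The symmetry limits are
\begin{equation}
M_l^{(0)}=\frac{c_l}{3}D,\qquad M_{\rm D}^{(0)}=\frac{c_{\rm D}}{3}PD,\qquad M_{\rm R}=M\,{\bf 1},\qquad P={\rm Diag}\{1,1,i\}.
\label{limit}
\end{equation}
On the lepton doublets, $M_l^{(0)}$ preserves the permutation group $S_3$, while $M_{\rm D}^{(0)}$ preserves its conjugate $PS_3P^\dagger$. The twist $P$ is physical, because the same doublets enter both terms. Both democracies are now broken by diagonal entries:
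\begin{equation}
M_l=\frac{c_l}{3}\begin{pmatrix}1-i\delta_l&1&1\\1&1+i\delta_l&1\\1&1&1+\varepsilon_l\end{pmatrix},
\qquad
M_{\rm D}=\frac{c_{\rm D}}{3}PK,\quad
K=\begin{pmatrix}1+a&1&1\\1&1&1\\1&1&1+a\end{pmatrix},
\label{model}
\end{equation}
with $-1<\varepsilon_l<0$, $\delta_l>0$ and $a>0$. At low energies there are five real parameters: $c_l$, $\varepsilon_l$, $\delta_l$, $a$ and $m_0=c_{\rm D}^2/(9M)$. I diagonalize the two sectors in turn, without any expansion.

(a) {\it Charged leptons.} Define
\[
O=\frac1{\sqrt2}\begin{pmatrix}1&1&0\\-1&1&0\\0&0&\sqrt2\end{pmatrix},\qquad S={\rm Diag}\{i,1,1\}.
\]
Direct multiplication shows that
\begin{equation}
SO^{\rm T}M_lOS=\frac{c_l}{3}\,T,\qquad
T=\begin{pmatrix}0&\delta_l&0\\ \delta_l&2&\sqrt2\\0&\sqrt2&1+\varepsilon_l\end{pmatrix}.
\label{T}
\end{equation}
This matrix is real and tridiagonal. Its eigenvalues $\lambda_\alpha$ solve
\begin{equation}
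\lambda^3-(3+\varepsilon_l)\lambda^2+(2\varepsilon_l-\delta_l^2)\lambda+\delta_l^2(1+\varepsilon_l)=0 .
\label{cubic}
\end{equation}
The first and third rows of $Tw_\alpha=\lambda_\alpha w_\alpha$ give the unit eigenvectors
\begin{equation}
w_\alpha=\frac1{n_\alpha}\left(\frac{\delta_l}{\lambda_\alpha},\;1,\;\frac{\sqrt2}{\lambda_\alpha-1-\varepsilon_l}\right),
\label{w}
\end{equation}
where $n_\alpha>0$ is the normalization. If $W$ is the orthogonal matrix with rows $w_e,w_\mu,w_\tau$, then $U_l^\dagger=WSO^{\rm T}$ up to phases of the charged leptons.

For $\varepsilon_l<0$ and $\delta_l\ll|\varepsilon_l|$, the negative root of Eq.~(\ref{cubic}) belongs to the muon. I therefore set $(\lambda_e,\lambda_\mu,\lambda_\tau)=t\,(x,-y,1)$, with $x=m_e/m_\tau$, $y=m_\mu/m_\tau$ and $t=3m_\tau/c_l$. Matching the three coefficients of the cubic gives
\begin{equation}
\varepsilon_l=(1-y+x)\,t-3,\qquad
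\delta_l^2=\frac{xy\,t^3}{1+\varepsilon_l},\qquad
(y-x+xy)\,t^2+2\varepsilon_l-\delta_l^2=0 .
\label{match}
\end{equation}
The first two relations turn the third into an equation for $t$. As $\varepsilon_l$ runs from $-1$ to $0$, $t$ increases and $\delta_l^2$ decreases, because $d\ln\delta_l^2/d\ln t=2\varepsilon_l/(1+\varepsilon_l)<0$. The left-hand side of the third relation thus rises strictly, from $-\infty$ to $t^2(y-x+xy-xyt)$, which is positive for the observed masses. There is exactly one solution.

I take the running masses at $M_Z$ used in Ref.~\cite{SYZ}: $m_e=0.486570$~MeV, $m_\mu=102.718$~MeV and $m_\tau=1746.17$~MeV. The solution is
\begin{equation}
t=2.92141,\qquad\varepsilon_l=-0.24963,\qquad\delta_l=0.023338,
\end{equation}
and Eq.~(\ref{w}) yields
\begin{equation}
W=\begin{pmatrix}0.99724&0.03478&-0.06563\\-0.07398&0.54473&-0.83534\\0.00669&0.83789&0.54580\end{pmatrix}.
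\label{Wnum}
\end{equation}
The exact treatment matters at present accuracy. For example, the leading-order formula for $m_e$ in Ref.~\cite{Xing99} omits the factor $1+\varepsilon_l\approx0.75$ in Eq.~(\ref{match}).

(b) {\it Neutrinos.} The seesaw formula gives $M_\nu=-m_0PK^2P$. I trade $a$ for a variable $q$ through
\begin{equation}
a=\frac{q(3-q)}{1-q},
\end{equation}
which maps $0<q<1$ one-to-one onto $a>0$. Multiplying by $K$, one checks the following eigenvectors and eigenvalues:
\begin{equation}
\begin{aligned}
o_1&=\frac{(1-q,\,-2,\,1-q)}{\sqrt2\,N},&\qquad \kappa_1&=q,\\
o_2&=\frac{(1,\,0,\,-1)}{\sqrt2},& \kappa_2&=\frac{q(3-q)}{1-q},\\
o_3&=\frac{(1,\,1-q,\,1)}{N},& \kappa_3&=\frac{3-q}{1-q},
\end{aligned}
\label{o}
\end{equation}
where $N^2=3-2q+q^2$. With $O_\nu$ the matrix of columns $o_1,o_2,o_3$, one has $U_\nu=PO_\nu$ up to an overall phase. The masses $m_i=m_0\kappa_i^2$ satisfy
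\begin{equation}
\sqrt{\frac{m_2}{m_3}}=q,\qquad\sqrt{\frac{m_1}{m_2}}=\frac{1-q}{3-q}\equiv\rho .
\label{masses}
\end{equation}
The ordering is necessarily normal, and
\begin{equation}
r\equiv\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=\frac{1-\rho^4}{q^{-4}-\rho^4}.
\label{r}
\end{equation}
The right-hand side is a decreasing function of each of $q^{-4}$ and $\rho^4$, and both of these decrease with $q$. So $r$ increases strictly from 0 to 1 and determines $q$ uniquely. From Eq.~(\ref{dm}), $r=0.02964\pm0.00033$, whence
\begin{equation}
q=0.4152\pm0.0012,\qquad a\approx1.835 .
\label{qnum}
\end{equation}

The two steps combine to $V=WSO^{\rm T}PO_\nu$. Now $P$ commutes with $O$, and $SP=i\,{\rm Diag}\{1,-i,1\}$. Dropping the overall phase and evaluating $O^{\rm T}O_\nu$, I arrive at the main result:
\begin{equation}
V=W\begin{pmatrix}1&0&0\\0&-i&0\\0&0&1\end{pmatrix}
\begin{pmatrix}
\dfrac{3-q}{2N}&\dfrac12&\dfrac{q}{\sqrt2\,N}\\[3mm]
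-\dfrac{1+q}{2N}&\dfrac12&\dfrac{2-q}{\sqrt2\,N}\\[3mm]
\dfrac{1-q}{\sqrt2\,N}&-\dfrac1{\sqrt2}&\dfrac1N
\end{pmatrix}.
\label{V}
\end{equation}
Here $W$ depends only on the charged-lepton mass ratios, and $q=\sqrt{m_2/m_3}$. The Majorana phases are included, since all $\kappa_i^2$ are positive. Inserting Eq.~(\ref{Wnum}) and $q=0.41518$ gives
\begin{equation}
V=\begin{pmatrix}
0.8244+0.0161i&0.5450-0.0174i&0.1484-0.0255i\\
-0.2882+0.2519i&0.5537-0.2724i&-0.5600-0.3989i\\
0.1531+0.3874i&-0.3826-0.4189i&0.3579-0.6136i
\end{pmatrix}.
\label{Vnum}
\end{equation}
This result has the following consequences.

(1) The angles follow from $s_{13}^2=|V_{e3}|^2$, $s_{12}^2=|V_{e2}|^2/c_{13}^2$ and $s_{23}^2=|V_{\mu3}|^2/c_{13}^2$, and the phase from Eq.~(\ref{Q}). They are compared with two global analyses in Table~\ref{tab}. The three angles differ from the NuFIT~7.0 best fit by about $0.1\sigma$, $0.5\sigma$ and $0.1\sigma$. The phase is the least favored prediction. It lies above the $1\sigma$ ranges of both analyses, but inside the $2\sigma$ range $166^\circ$--$296^\circ$ of Ref.~\cite{Bari}. These are comparisons with one-dimensional intervals, not a joint likelihood fit.

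\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccc}
\hline
&This model&NuFIT 7.0 \cite{NuFIT}&$1\sigma$ range of Ref.~\cite{Bari}\\
\hline
$\sin^2\theta_{12}$&$0.3043$&$0.3039^{+0.0054}_{-0.0055}$&$0.2993$--$0.3104$\\
$\sin^2\theta_{13}$&$0.02268\pm0.00017$&$0.02240^{+0.00052}_{-0.00057}$&$0.02162$--$0.02273$\\
$\sin^2\theta_{23}$&$0.484$&$0.480^{+0.076}_{-0.015}$&$0.470$--$0.538$\\
$\delta$&$255^\circ$&$(207^{+24}_{-38})^\circ$&$189^\circ$--$242^\circ$\\
\hline
\end{tabular}
\caption{Predictions and data for normal ordering. The model uncertainty is propagated from $r$. It is at most about one unit of the last digit in the entries where it is not shown.}
\label{tab}
\end{table}

(2) The second column of $V$ is independent of $q$. The reason is the residual symmetry
\begin{equation}
GM_\nu G^{\rm T}=M_\nu,\qquad G=\begin{pmatrix}0&0&-i\\0&1&0\\i&0&0\end{pmatrix},
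\end{equation}
which exchanges the first and third families with a twist. Such a $Z_2$ symmetry is known to fix one column of the mixing matrix \cite{Z2}. Indeed $G$ commutes with $M_\nu M_\nu^\dagger$, so its only eigenvector with eigenvalue $-1$, namely $(1,0,-i)/\sqrt2$, is a mass eigenstate. Whenever this state is $\nu_2$, one obtains two sum rules:
\begin{align}
s_{12}^2c_{13}^2&=\tfrac14\big(w_{e1}-\sqrt2\,w_{e3}\big)^2+\tfrac14w_{e2}^2=0.2974,\label{sr1}\\
\big|c_{12}c_{23}-s_{12}s_{23}s_{13}e^{i\delta}\big|^2&=\tfrac14\big(w_{\mu1}-\sqrt2\,w_{\mu3}\big)^2+\tfrac14w_{\mu2}^2=0.3808 .\label{sr2}
\end{align}
They survive every modification of $M_\nu$ that respects $G$ and keeps this assignment. For $m_e\to0$ one has $w_e\to(1,0,0)$, and the right-hand side of Eq.~(\ref{sr1}) tends to $1/4$. The whole shift from $1/4$ to the observed value comes from the electron mass.

(3) The reactor angle is controlled by the neutrino mass ratio:
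\begin{equation}
\sin^2\theta_{13}=\frac{\big(q\,w_{e1}+\sqrt2\,w_{e3}\big)^2+(2-q)^2w_{e2}^2}{2\,(3-2q+q^2)} .
\label{s13}
\end{equation}
Together with Eq.~(\ref{r}), this is a relation between $\theta_{13}$ and $\Delta m^2_{21}/\Delta m^2_{31}$ that contains no free parameter. The same element $w_{e3}<0$ raises $\theta_{12}$ in Eq.~(\ref{sr1}) and lowers $\theta_{13}$ in Eq.~(\ref{s13}), in both cases by the required amount.

(4) From Eq.~(\ref{Vnum}) I find $Q=-0.01216-0.03265\,i$, and thus
\begin{equation}
{\cal J}=-0.0326,\qquad\sin\delta=-0.965 .
\end{equation}
This is more than twice the strength obtained in Ref.~\cite{Xing99}, and it is no longer proportional to $\sqrt{m_e/m_\mu}$. To see this, let $\delta_l\to0$ and then $\varepsilon_l\to0$. Then $w_e\to(1,0,0)$ and $w_\mu\to(0,1,-\sqrt2)/\sqrt3$, and Eq.~(\ref{V}) gives
\begin{equation}
{\cal J}\to-\frac{q(3-q)}{12\,(3-2q+q^2)}\approx-0.038 .
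\end{equation}
At the first oscillation maximum in vacuum, $F_{31}=\pi/2$, Eq.~(\ref{prob}) yields $P(\nu_\mu\to\nu_e)=0.056$ and $P(\bar\nu_\mu\to\bar\nu_e)=0.032$. Their difference is $28\%$ of their sum.

(5) The absolute masses are determined as well. Equations (\ref{dm}) and (\ref{masses}) give
\begin{equation}
(m_1,m_2,m_3)=(0.44,\;8.64,\;50.1)~{\rm meV},\qquad\sum_im_i=59.2~{\rm meV}.
\end{equation}
The effective masses for beta decay and neutrinoless double beta decay are
\begin{equation}
\Big(\sum_im_i^2|V_{ei}|^2\Big)^{1/2}=8.9~{\rm meV},\qquad
\Big|\sum_im_iV_{ei}^2\Big|=4.0~{\rm meV}.
\end{equation}

The results above hold at tree level and to leading order in the seesaw expansion. If the textures are imposed at the scale $M$, the standard-model running down to $M_Z$ is governed by $3y_\tau^2\ln(M/M_Z)/(32\pi^2)\lesssim3\times10^{-5}$, where $y_\tau$ is the tau Yukawa coupling \cite{RGE}. For this hierarchical spectrum its effect on the mixing is far below the experimental errors.

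\vspace{0.5cm}
\noindent{\Large\bf 3}\quad
The charged-lepton matrix of Ref.~\cite{Xing99} can thus be kept in the JUNO era, provided that the neutrinos have a second democracy, misaligned with the first by a quarter turn in one phase. Five masses or mass splittings then determine three angles, three phases and the lightest neutrino mass. Compared with the democratic model of Ref.~\cite{SYZ}, there is one parameter fewer, $\theta_{12}$ is an output, and $\delta$ lies closer to the preferred range. Compared with the Littlest Seesaw, the number of parameters is the same and the $2.6\sigma$ tension in $\theta_{12}$ is absent. The form of Eq.~(\ref{V}), two real rotations separated by a phase of $90^\circ$, is an exact counterpart of the maximal phase which Ref.~\cite{Xing99} associated with both leptons and quarks.

Two limitations should be stated. First, Eqs.~(\ref{limit}) and (\ref{model}) are an ansatz. I have not derived them from a scalar potential, and the breaking of democracy in $M_{\rm D}$ is of order one, which reflects the mild hierarchy of neutrino masses.

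Second, the discrete ingredients were chosen with the data in view. They are the twist, the unperturbed diagonal entry of $K$, and the signs of $\varepsilon_l$, $\delta_l$ and $a$. For instance, the branch $\varepsilon_l>0$ follows from Eq.~(\ref{match}) with $(x,y)\to(-x,-y)$ and has $\varepsilon_l=0.281$. With the more favorable sign of $\delta_l$ it gives $\sin^2\theta_{13}=0.0265$, which is excluded. Complex conjugation of all the mass matrices changes only the signs of the phases, and I have chosen the sign of $\cal J$ indicated by the data. The agreement in Table~\ref{tab} is therefore not a blind prediction.

Once these choices are made, nothing can be readjusted. JUNO will test Eq.~(\ref{sr1}) and sharpen the input to Eq.~(\ref{s13}). DUNE and Hyper-Kamiokande can test $\sin^2\theta_{23}=0.484$ and $\delta=255^\circ$. An inverted ordering, an atmospheric angle in the upper octant, or a phase near $180^\circ$ would rule the model out.

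\end{document}
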